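\documentclass{amsart}
\usepackage{times,amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand\avg{{\mathsf E}\,}
\newcommand\reals{{\mathbb R}}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Random subdictionaries without decoupling]
{Coherence conditions for random subdictionaries: a proof without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sampling matrix has the statistical restricted isometry property (StRIP) if
most sets of $k$ of its $N$ columns are nearly orthonormal. Barg, Mazumdar and
Wang derived this property from bounds on the coherence, the mean square
coherence and the norm of the matrix, and deduced stable recovery by Basis
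Pursuit at coherence $O((k\log^3N)^{-1/4})$. Their proof, like the later proofs
of results of this kind, combines decoupling with a concentration inequality
for random matrices. We give a short proof that uses neither. It rests on one
elementary estimate for the effect of deleting a row and a column of a
symmetric matrix, and it yields the theorem with its numerical constants under
weaker assumptions.
\end{abstract}
\maketitle

\section{Introduction}
In compressed sampling, a signal $x\in\reals^N$ with few significant
coordinates has to be estimated from a sketch $y=\Phi x$, where $\Phi$ is a real
$m\times N$ matrix. The Basis Pursuit estimate is
  \begin{equation}\label{eq:bp}
  \hat x\in\arg\min\{\|z\|_1:\ \Phi z=y\}.
  \end{equation}
If the positions of the significant coordinates are random, then the accuracy
of $\hat x$ depends on the conditioning of a random set of columns of $\Phi$.
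The main theorem of Barg, Mazumdar and Wang \cite[Thm.~4.7]{bmw13},
\cite[Thm.~2.1]{bmw15} controls this conditioning through easily computed
parameters of the matrix. Our purpose is to give a simple proof of it.

\subsection{Statistical properties of sampling matrices}
We assume that the columns $\phi_1,\dots,\phi_N$ of $\Phi$ are unit vectors, so
that $H=\Phi^T\Phi-\Id$ has zero diagonal. Let $h_i=He_i$ be the columns of $H$.
The {\em coherence} and the (maximum) {\em mean square coherence} are
  \begin{equation}\label{eq:par}
  \mu=\max_{i,j}|H_{ij}|,\qquad \theta=\frac1{N-1}\max_i\|h_i\|_2^2 .
  \end{equation}
This is the parameter $\theta$ of \cite{bmw13}, whether or not $\Phi$ is
coherence-invariant. We write $\|\cdot\|$ for the spectral norm, and note that
$\|H\|\le\|\Phi\|^2$. Logarithms are natural.

For $S\subset[N]=\{1,\dots,N\}$, let $\Phi_S$ consist of the columns indexed by
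$S$, and let $R_S$ be the $N\times N$ diagonal projector on these coordinates.
Throughout, $I$ is a uniformly random $k$-subset of $[N]$. We use the
terminology of \cite{bmw13}.

\begin{definition}
The matrix $\Phi$ is $(k,\delta,\epsilon)$-StRIP if the norm
$\|\Phi_I^T\Phi_I-\Id\|=\|R_IHR_I\|$ exceeds $\delta$ with probability at most
$\epsilon$. It is $(k,\alpha,\epsilon)$-SINC (statistically incoherent) if
$\max_{i\notin I}\|\Phi_I^T\phi_i\|_2^2$ exceeds $\alpha$ with probability at most
$\epsilon$.
\end{definition}

\begin{definition}
A random signal $x$ is called generic if the set $I$ of its $k$ coordinates of
largest magnitude is uniformly distributed and, given $I$, the vector
$\sgn(x_I)$ is uniform on $\{\pm1\}^k$.
\end{definition}

\subsection{Contributions of this paper}
We prove that $\Phi$ is $(k,\delta,\epsilon)$-StRIP whenever $\epsilon<1/k$ and
  \begin{equation}\label{eq:cond}
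  \max\Big\{\mu\min(k,L),\ \sqrt{k\theta L},\ \frac kN\|H\|\Big\}\le\frac\delta{20},
  \qquad\text{where } L=\log\frac1\epsilon .
  \end{equation}
The theorem of Barg, Mazumdar and Wang follows by substitution. Its printed
statement contains a misprint, $\sqrt a$ where the original proof has $\sqrt b$.
We prove the corrected statement in full, and the printed one for fixed
constants and large $k$. An example shows that the printed statement is false
without some such restriction.

The three quantities in \eqref{eq:cond} are not new. With $\log N$ in place of
$L$, they appear in a moment bound of Tropp \cite{tro08b}. The proofs in
\cite{tro08,tro08b,bmw13} first decouple the choice of rows from the choice of
columns. They then apply twice an inequality of Rudelson and Vershynin
\cite{rud07}, which rests on the noncommutative Khintchine inequality. In
\cite{bmw13} the column norms are controlled by a further martingale argument.

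The simplest earlier approach known to us is due to Chr\'etien and Darses
\cite{chr12}, and was extended by Ruetz and Schnass \cite{rue21}. It passes to
Bernoulli sampling, proves a decoupling inequality for tails, and applies the
matrix Chernoff bound of \cite{tro12} three times. In our notation, \cite{rue21}
gives
  $$
  \Pr(\|R_IHR_I\|\ge\delta)\le
  216N\exp\Big(-\min\Big\{\frac{\delta^2}{4e^2k\theta},\frac\delta{2\mu}\Big\}\Big)
  \quad\text{for }\delta\ge2e^2\frac kN\|H\| .
  $$
Up to constants this covers $\epsilon\le1/N$, but the factor $N$ keeps it from
covering the whole range $\epsilon<1/k$. Recent work of Schnass \cite{sch26} on a
more general sampling model also relies on decoupling, followed by the matrix
Freedman inequality.

Our proof, given in Sect.~\ref{sec:main}, works directly with $k$-subsets and
needs only basic linear algebra and the inequalities of Jensen and Markov. We
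write the trace of a power of $R_IHR_I$ as a sum of quadratic forms, one for
each $i\in I$. At the cost of a factor $2$ and a small additive error, the index
$i$ can be deleted from the matrix of the $i$th form. After that we can simply
average over $i$.

Several ingredients have a history. Removing one summand is the device used by
Rosenthal \cite{ros70} for moments of sums of nonnegative random variables.
Identity \eqref{eq:return} below is the classical decomposition of a closed
walk at its first return. The order of the reductions, from $R_IHR_I$ to $HR_I$
to $H$, is that of \cite{tro08,tro08b}. Case (b) of Lemma~\ref{lem:sample} is a
variant of the inequality of \cite{rud07} and of the matrix Rosenthal inequality
\cite[Cor.~7.4]{mac14}. What we add is a deletion argument that proves such an
inequality in a few lines, and that applies equally when rows and columns are
selected by the same set.

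For completeness, Sect.~\ref{sec:bp} recalls the known passage from StRIP to
sparse recovery; it is not used in Sect.~\ref{sec:main}. In Sect.~\ref{sec:ext}
we deduce the recovery guarantee announced in the abstract of \cite{bmw13}, and
show that it needs no assumption on $\|\Phi\|$.

\section{Statistical properties and the error of Basis Pursuit}\label{sec:bp}
The argument in this section goes back to Fuchs \cite{fuc04} and Tropp
\cite{tro08}, and its stable version is \cite[Thm.~2.1]{bmw13}. Let
$0<\epsilon<1$ and $\Lambda=\log(2N/\epsilon)$.

We use Hoeffding's inequality \cite[Thms.~2 and 4]{hoe63}: a sum of independent
variables with values in intervals of lengths $c_1,\dots,c_k$ exceeds its mean
by more than $t$ with probability at most $\exp(-2t^2/\sum c_l^2)$. The same
holds, with all $c_l=c$, for $k$ draws without replacement from a list of
numbers that lie in an interval of length $c$.

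\begin{proposition}\label{prop:bp}
Let $0<\delta<1$. Suppose that $\lambda_{\min}(\Phi_I^T\Phi_I)\ge1-\delta$ with
probability at least $1-\epsilon$, as is the case if $\Phi$ is
$(k,\delta,\epsilon)$-StRIP. Suppose also that $\Phi$ is
$(k,\alpha,\epsilon)$-SINC, where
$\rho:=\sqrt\alpha/(1-\delta)\le(8\Lambda)^{-1/2}$. Then for a generic signal $x$,
with probability at least $1-3\epsilon$,
  $$
  \|x_I-\hat x_I\|_2\le4\rho\|x_{I^c}\|_1\quad\text{and}\quad
  \|x_{I^c}-\hat x_{I^c}\|_1\le4\|x_{I^c}\|_1 .
  $$
\end{proposition}
Note that $\|x_{I^c}\|_1$ is the $\ell_1$ distance from $x$ to the $k$-sparse vectors.
\begin{proof}
With probability at least $1-2\epsilon$, the vectors
$s_i=(\Phi_I^T\Phi_I)^{-1}\Phi_I^T\phi_i$, $i\notin I$, all have length at most
$\rho$. Fix such an $I$. The error $u=\hat x-x$ satisfies $\Phi u=0$, so
$u_I=-\sum_{i\notin I}u_is_i$ and $\|u_I\|_2\le\rho\|u_{I^c}\|_1$. By Hoeffding's
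inequality, $|\langle s_i,\sgn(x_I)\rangle|\le1/2$ for all $i\notin I$, except with
probability $2Ne^{-\Lambda}=\epsilon$. In that case
$|\langle u_I,\sgn(x_I)\rangle|\le\frac12\|u_{I^c}\|_1$, and \eqref{eq:bp} gives
  $$
  \|x\|_1\ge\|x+u\|_1\ge\|x_I\|_1-\tfrac12\|u_{I^c}\|_1+\|u_{I^c}\|_1-\|x_{I^c}\|_1 .
  $$
Hence $\|u_{I^c}\|_1\le4\|x_{I^c}\|_1$.
\end{proof}

The SINC assumption is easy to verify. The next statement contains
\cite[Thm.~4.1]{bmw13}.
\begin{proposition}\label{prop:sinc}
The matrix $\Phi$ is $(k,\alpha,\epsilon)$-SINC with
$\alpha=k\theta+\mu^2\sqrt{k\Lambda/2}$.
\end{proposition}
\begin{proof}
For fixed $i$, the sum $\sum_{j\in I}H_{ij}^2$ has terms in $[0,\mu^2]$ and mean at
most $k\theta$. It therefore exceeds $\alpha$ with probability at most
$e^{-\Lambda}<\epsilon/N$. Take the union bound over $i$.
\end{proof}

\section{Coherence conditions for the StRIP property}\label{sec:main}
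In this section we prove the following theorem.
\begin{theorem}\label{thm:bmw}{\rm (Barg, Mazumdar and Wang)}
Let $0<\epsilon<1/k$ and $L=\log(1/\epsilon)$. Suppose that
  \begin{equation}\label{eq:sc}
  k\mu^4\le\frac1{L^2}\min\Big(\frac{(1-a)^2b^2}{32(1+L)\log(2k)},\,c^2\Big),
  \qquad k\theta\le\frac{ab}L
  \end{equation}
for some $a,b,c\in(0,1)$ with
  \begin{equation}\label{eq:abc}
  \sqrt b+\sqrt{2ab}+\sqrt c+\frac{2k}N\|\Phi\|^2\le\frac{e^{-1/4}\delta}{6\sqrt2}.
  \end{equation}
Then $\Phi$ is $(k,\delta,\epsilon)$-StRIP.
\end{theorem}
The first term of \eqref{eq:abc} is the one printed as $\sqrt a$ in
\cite{bmw13,bmw15}; see Sect.~\ref{sec:misprint}. We will derive
Theorem~\ref{thm:bmw} from a more general statement.

\begin{theorem}\label{thm:main}
Let $H$ be any real symmetric $N\times N$ matrix with zero diagonal, and define
$\mu$ and $\theta$ by \eqref{eq:par}. If $\delta>0$, $0<\epsilon<1/k$ and
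\eqref{eq:cond} holds, then $\Pr(\|R_IHR_I\|>\delta)\le\epsilon$.
\end{theorem}

The proof uses two lemmas. Fix an integer $q\ge2$ and put
  $$
  p=\frac k{N-k+1},\qquad \gamma=2(4q)^{q-1},\qquad \tau(X)=\tr\big((XX^T)^q\big).
  $$
We have $\|X\|^{2q}\le\tau(X)=\tau(X^T)$. Replacing a column of $X$ by zeros
decreases $XX^T$ in the semidefinite order, so it increases no eigenvalue. Thus
$\tau$ does not increase when columns or rows are replaced by zeros. Also, for
positive semidefinite $X$ and $Y$,
  \begin{equation}\label{eq:young}
  \tr(X^{q-1}Y)\le\tr X^q+\tr Y^q .
  \end{equation}
Indeed, in terms of eigenvalues and orthonormal eigenvectors the left side is
$\sum_{i,j}x_i^{q-1}y_j\langle u_i,v_j\rangle^2$, and $x_i^{q-1}y_j\le x_i^q+y_j^q$.

\begin{lemma}\label{lem:delete}{\rm (Deleting one index)}
Let $W$ be a real symmetric matrix with $W_{ii}=0$, and let $w=We_i$. Let $V$ be
obtained from $W$ by replacing row $i$ and column $i$ by zeros. Then
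  $$
  w^TW^{2q-2}w\le2\,w^TV^{2q-2}w+\frac\gamma2\|w\|_2^{2q}.
  $$
\end{lemma}
\begin{proof}
By homogeneity we may assume that $\|w\|_2=1$. Put $d=2q-2$, $\omega_j=w^TW^jw$ and
$\nu_j=w^TV^jw$. We have $W-V=e_iw^T+we_i^T$, and $e_i^TV^jw=0$ for all $j\ge0$.
Since $W^d-V^d=\sum_{j=0}^{d-1}W^j(W-V)V^{d-1-j}$, it follows that
  \begin{equation}\label{eq:return}
  \omega_d-\nu_d=\sum_{j=0}^{d-1}(w^TW^je_i)\,\nu_{d-1-j}
  =\sum_{j=1}^{d-1}\omega_{j-1}\nu_{d-1-j}.
  \end{equation}
As $d$ is even, $\nu_d\ge0$. If $\omega_d\le2\nu_d$ we are done, so let
$\omega_d=s^d>2\nu_d$ with $s>0$. By the spectral theorem, $(\omega_j)$ and $(\nu_j)$
are the moments of two probability measures on $\reals$. Jensen's inequality
therefore gives $|\omega_j|,|\nu_j|\le s^j$ for $0\le j\le d$. Now \eqref{eq:return}
yields $s^d/2\le ds^{d-2}$. Hence $s^2\le4q$ and $\omega_d\le(4q)^{q-1}=\gamma/2$.
\end{proof}

Averaging this inequality, we obtain a bound for random restrictions.
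\begin{lemma}\label{lem:sample}
For $S\subset[N]$ define $A_S$ in one of two ways: {\rm(a)} $A_S=R_SH$, or
{\rm(b)} $A_S=A$, a fixed real matrix with $N$ columns. In both cases,
  $$
  \avg\tau(A_IR_I)\le(4p)^q\,\avg\tau(A_I)+\gamma\,\avg\sum_{i\in I}\|A_Ie_i\|_2^{2q}.
  $$
\end{lemma}
\begin{proof}
Let $M_S=A_SR_SA_S^T$, so that $\tau(A_SR_S)=\tr M_S^q$. For $i\in I$ put
$w_i=A_Ie_i$. Then $M_I=\sum_{i\in I}w_iw_i^T$, and also $w_i=A_{I\setminus i}e_i$ (in
case (a), because $H_{ii}=0$). Lemma~\ref{lem:delete} gives
  \begin{equation}\label{eq:one}
  w_i^TM_I^{q-1}w_i\le2\,w_i^TM_{I\setminus i}^{q-1}w_i+\frac\gamma2\|w_i\|_2^{2q}.
  \end{equation}
To see this in case (a), take $W=R_IHR_I$, for which $W^2=M_I$ and
$V^2=M_{I\setminus i}$. In case (b), take
$W=\big(\begin{smallmatrix}0&AR_I\\R_IA^T&0\end{smallmatrix}\big)$ and delete the
$i$th index of the second block. The corresponding column is $(w_i,0)$, and
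$W^2,V^2$ are block diagonal with first blocks $M_I,M_{I\setminus i}$.

Let $J$ be obtained from $I$ by removing a uniformly random element, so that $J$
is a uniform $(k-1)$-subset. Since $p=\binom N{k-1}/\binom Nk$, every function
$f\ge0$ satisfies
  \begin{equation}\label{eq:count}
  \avg\sum_{i\in I}f(I\setminus i,i)=p\,\avg\sum_{i\notin J}f(J,i)
  \le p\,\avg\sum_{i=1}^Nf(J,i).
  \end{equation}
Using \eqref{eq:count}, then \eqref{eq:young}, and then the inclusion $J\subset I$,
we get
  \begin{align*}
  4\,\avg\sum_{i\in I}w_i^TM_{I\setminus i}^{q-1}w_i
  &\le\avg\tr\big(M_J^{q-1}\cdot4pA_JA_J^T\big)\\
  &\le\avg\tau(A_JR_J)+(4p)^q\,\avg\tau(A_J)\\
  &\le\avg\tau(A_IR_I)+(4p)^q\,\avg\tau(A_I).
  \end{align*}
Now multiply \eqref{eq:one} by $2$, sum over $i\in I$ and take expectations. The
left side becomes $2\,\avg\tau(A_IR_I)$. Insert the last estimate on the right,
and subtract $\avg\tau(A_IR_I)$ from both sides.
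\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $R=R_I$ and $\sigma=\max_i\|h_i\|_2\le\sqrt{N\theta}$. Apply
Lemma~\ref{lem:sample} in case (a), and then in case (b) with $A=H$ and with
$A=h_i^T$:
  \begin{align*}
  \avg\tau(RHR)&\le(4p)^q\,\avg\tau(HR)+\gamma p\sum_{i=1}^N\avg\tau(h_i^TR),\\
  \avg\tau(HR)&\le(4p)^qN\sigma^2\|H\|^{2q-2}+\gamma pN\sigma^{2q},\\
  \avg\tau(h_i^TR)&\le(4p)^q\sigma^{2q}+\gamma p\,\sigma^2\mu^{2q-2}.
  \end{align*}
In the first line we used \eqref{eq:count} with
$f(J,i)=\|R_Jh_i\|_2^{2q}\le\tau(h_i^TR)$. In the other two we used
$\Pr(j\in I)\le p$ and $\tau(H)\le\|H\|^{2q-2}\tr H^2$. Substitute the last two
lines into the first, and put $\eta=\max\{p\|H\|,\,\sigma\sqrt{pq},\,q\mu\}$. Since
$p\sigma^2\le\eta^2/q$, we obtain
  \begin{align}
  \avg\tau(RHR)&\le p^2N\sigma^2\Big(16(4p\|H\|)^{2q-2}+16(4\sigma\sqrt{pq})^{2q-2}
     +4(4q\mu)^{2q-2}\Big)\notag\\
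  &\le\frac{9pN}{4q}\,(4\eta)^{2q}.\label{eq:moment}
  \end{align}

It remains to choose $q$. The norm $\|RHR\|$ is at most $\|H\|$ and at most
$(k-1)\mu$, so we may assume that both of these numbers exceed $\delta$. Then
$k\ge2$, and \eqref{eq:cond} forces $k<N/20$ and $L<k/20$. In particular,
$\mu L\le\delta/20$. Since $L>\log k$, we also get $k>20\log2>13$, and so $L>2$.
Take $q=\lceil L\rceil$. Then
  $$
  3\le q\le\frac{3L}2\quad\text{and}\quad p\le\frac{4k}{3N}.
  $$
Consequently $9pN/(4q)\le k$, and \eqref{eq:cond} gives
$\eta\le\frac32\cdot\frac\delta{20}$, whence $4\eta<\delta/e$. By Markov's inequality
and \eqref{eq:moment},
  \[
  \Pr(\|RHR\|>\delta)\le ke^{-2q}\le k\epsilon^2<\epsilon.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bmw}]
We check \eqref{eq:cond}. The right side of \eqref{eq:abc} is less than
$\delta/10$. Hence $k\|H\|/N\le\delta/20$ and
$\sqrt{k\theta L}\le\sqrt{ab}\le\frac12(\sqrt b+\sqrt{2ab})\le\delta/20$. Finally,
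  \begin{equation}\label{eq:mu}
  (\mu\min(k,L))^4\le k\mu^4L^3\le\frac{b^2}{32\log(2k)}\le\frac{b^2}{16}
  \le\Big(\frac\delta{20}\Big)^4 ,
  \end{equation}
so Theorem~\ref{thm:main} applies.
\end{proof}

\section{An extension and an example}\label{sec:ext}
\subsection{Sparse recovery from the two coherence parameters}
The results above combine into the following guarantee. The corresponding
statement \cite[Prop.~5.1]{bmw13} also assumes that $\|\Phi\|^2=O(N/k)$. The
second paragraph of the proof serves only to remove that assumption.

\begin{proposition}\label{prop:final}
Let $c_0=1/100$, $0<\epsilon<1$ and $\Lambda=\log(2N/\epsilon)$. Suppose that
$k\le c_0N$,
  $$
  \mu\le c_0(k\Lambda^3)^{-1/4}\quad\text{and}\quad\theta\le c_0^2/(k\Lambda).
  $$
Then for a generic signal $x$, with probability at least $1-3\epsilon$,
  $$
  \|x_I-\hat x_I\|_2\le\frac{\|x_{I^c}\|_1}{2\sqrt{2\Lambda}}\quad\text{and}\quad
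  \|x_{I^c}-\hat x_{I^c}\|_1\le4\|x_{I^c}\|_1 .
  $$
\end{proposition}
The condition $k\le c_0N$ follows from the bound on $\theta$ if $N\ge2m$. Indeed,
in that case $N^2\theta\ge\tr H^2\ge N^2/m-N\ge N$, so $k/N\le k\theta\le c_0$.

\begin{proof}
Proposition~\ref{prop:sinc} gives the SINC property with
$\alpha=2c_0^2/\Lambda$. For $\delta=1/2$ the number $\rho$ of
Proposition~\ref{prop:bp} then satisfies $4\rho\le(8\Lambda)^{-1/2}$. So it suffices
to show that $\lambda_{\min}(\Phi_I^T\Phi_I)\ge1/2$ with probability at least
$1-\epsilon$. We use Theorem~\ref{thm:main} with failure probability
$\epsilon/(2N)$, so that $L=\Lambda$. Both $\mu\min(k,\Lambda)$ and
$\sqrt{k\theta\Lambda}$ are at most $c_0$. If also $k\|H\|/N\le c_0$, we are done.

In general, let $t=c_0N/k\ge1$, let $B$ be the positive part of the symmetric
matrix $H-t\,\Id$, and let $D$ be the diagonal part of $B$. From
$0\le(\lambda-t)_+\le\lambda^2/(4t)$ we get $0\preceq B\preceq H^2/(4t)$, and therefore
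  $$
  |B_{ij}|\le\max_lB_{ll}\le\frac{N\theta}{4t}\le\frac{c_0}{4\Lambda}\le c_0 .
  $$
The matrix $H-B$ has spectrum in $[-1,t]$. Its columns are no longer than those
of $H$, because $(H-B)^2\preceq H^2$. Erasing its diagonal gives the matrix
$H'=H-B+D$, whose parameters thus satisfy
  $$
  \mu(H')\min(k,\Lambda)\le2c_0,\qquad\theta(H')\le\theta,\qquad
  \frac kN\|H'\|\le\frac kN(t+c_0)\le2c_0 .
  $$
By Theorem~\ref{thm:main}, $\|R_IH'R_I\|\le40c_0$ with probability at least
$1-\epsilon$. Since $H\succeq H'-c_0\Id$, on this event
$\lambda_{\min}(\Phi_I^T\Phi_I)\ge1-41c_0>1/2$.
\end{proof}

\subsection{The printed form of the condition on the constants}\label{sec:misprint}
In \cite{bmw13} the first term of \eqref{eq:abc} arises as $\sqrt{\epsilon_1L}$ with
$\epsilon_1=b/L$, but it is printed as $\sqrt a$. With $\sqrt a$, our deduction of
\eqref{eq:cond} is affected only in \eqref{eq:mu}, because
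$\sqrt{ab}\le\frac12(\sqrt a+\sqrt{2ab})$ as well. If $b^2\le2a^2\log(2k)$, then
\eqref{eq:mu} holds with $a^2/16$ in place of $b^2/16$. The printed statement is
therefore true for any fixed constants $a,b,c$ and all large $k$. It is also
true whenever $L\le\sqrt k/4$, since then $(\mu L)^4\le c^2/16\le(\delta/20)^4$.
However, it is not true for all values of the parameters.

\vspace*{.05in}{\em Example:} Let $k$ be large, $m=k^4$ and $N=k^5$. Choose unit
vectors $\phi_1,\dots,\phi_k$ with all pairwise inner products equal to
$1/(k\log k)$. Choose the remaining columns so that every other inner product is
at most $k^{-3/2}/2$ in absolute value. This is possible because independent
uniform unit vectors give inner products $O(k^{-2}\sqrt{\log k})$ with high
probability. Then
  $$
  \mu=\frac1{k\log k},\qquad\theta\le k^{-3},\qquad\|\Phi\|^2\le1+N\sqrt\theta .
  $$
Take $\epsilon=e^{-k}$, $a=c=k^{-1/2}$, $b=1/2$ and $\delta=44k^{-1/4}$. We have
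$k\mu^4L^2=1/(k\log^4k)$ and $k\theta L\le1/k$, so \eqref{eq:sc} holds for large $k$.
The printed form of \eqref{eq:abc} holds too, since its left side is at most
$4k^{-1/4}=\delta/11$ and $6\sqrt2\,e^{1/4}<11$.

Let $r=\lfloor\delta/\mu\rfloor+2=O(k^{3/4}\log k)$, which is at most $k$. If
$I\supset[r]$, then $\|R_IHR_I\|\ge(r-1)\mu>\delta$. This event has probability at
least $N^{-r}=\exp(-O(k^{3/4}\log^2k))>\epsilon$. Thus $\Phi$ is not
$(k,\delta,\epsilon)$-StRIP.

\end{document}
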